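\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{ex}{Example}
\newtheorem{remark}{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\pp}{\mathbb P}
\newcommand{\FF}{\mathbb F_2}
\newcommand{\OO}{\mathcal O}
\newcommand{\Si}{\Sigma}
\newcommand{\Ga}{\Gamma}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Num}{\operatorname{Num}}
\newcommand{\Vn}{V_{\rm num}}
\numberwithin{equation}{section}

\begin{document}
\title{Surfaces with many nodes in odd characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $Y$ be a smooth projective surface over an algebraically closed field of characteristic $\ne2$, and let $C_1,\dots,C_k$ be disjoint nodal curves of $Y$. The index theorem gives $k\le b_2(Y)-1$. Dolgachev, Mendes Lopes and Pardini \cite[Theorem 3.3]{DMP} settled the two extreme cases for \emph{rational} $Y$. If $k=b_2-1>0$, then $Y=\mathbf F_2$. If $k=b_2-2\ge3$, then the $C_i$ lie in pairs in the singular fibres of a ruling.

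In this paper we drop the assumption that $Y$ is rational. We prove (Theorem \ref{MT}) that on \emph{every} surface $k=b_2-1$ forces $k\le1$, and that if $k=b_2-2\ge9$, then the $C_i$ lie in pairs in the reducible fibres of a fibration by rational curves. The number $9$ cannot be lowered. The general fibre may be singular: in each odd characteristic we construct surfaces of general type with $b_1=0$ and with $k=b_2-2$ arbitrarily large. Both statements come from a bound that covers all values of $k$ (Theorem \ref{bound}): one has
$$k\le\tfrac23\,c_2(Y)$$
unless the $C_i$ are contracted by a fibration by rational curves. This bound is sharp, and we describe the case of equality.

Over $\C$ much is known. The theorem of \cite{DMP} was extended to all complex surfaces by Keum \cite{Ke}. Recently Chen and Shin \cite{CS} removed from Keum's list the numerical Godeaux surfaces with seven nodal curves. These results depend on Miyaoka's inequality \cite{Mi}, which together with the classification of surfaces also yields the bound above over $\C$. In positive characteristic Miyaoka's inequality fails, and this is where our results are new. There the closest work is by Shepherd-Barron \cite[Theorem 6]{SB}: the Albanese map of a minimal surface of general type with $c_2<0$ is a fibration by rational curves. Theorem \ref{bound} is an orbifold version of this. He also gave a criterion for uniruledness in terms of $k$ and both Chern numbers, discussed in \cite[\S6]{Li2}. Our bound does not involve $K_Y^2$, and no lifting to characteristic $0$ is assumed.

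The last section contains two applications. We extend the theorem of Chen and Shin to odd characteristic, and we classify sets of disjoint nodal curves on ruled surfaces in all characteristics, including $2$. The small cases that remain undecided are listed in Remark \ref{open}.

As in \cite{Be} and \cite{DMP}, the basic tool is the binary code of the $C_i$. We apply it at the top of a tower of double covers, where the code vanishes and the Albanese map takes over.

\medskip
\paragraph{\bf Notations and conventions}
The ground field is algebraically closed, of characteristic $\neq2$ unless we say otherwise. A \emph{nodal curve} is a smooth rational curve with self-intersection $-2$. Cohomology is \'etale cohomology, with Tate twists omitted. We put $h^i(X)=\dim H^i(X,\FF)$ and write $e(X)$ for the Euler characteristic. Thus $c_2(Y)=e(Y)=2-2b_1+b_2$, where $b_1$ is twice the dimension of the Albanese variety. Linear and numerical equivalence are written $\equiv$ and $\sim$.

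A \emph{fibration} is a morphism $f\colon Y\to B$ onto a smooth curve with $f_*\OO_Y=\OO_B$. Its geometric generic fibre $F$ is integral \cite[Chapter 7]{Ba}. It is also unibranch, because the generic fibre is regular. Hence $h^1(F)$ is twice the geometric genus of $F$. We call $f$ a \emph{fibration by rational curves} if $h^1(F)=0$.

\section{Codes, covers and fibres}\label{tools}

In this section $Y$ is a smooth projective surface and $C_1,\dots,C_k$ are disjoint nodal curves of $Y$. We denote by $\Si$ the surface obtained by contracting the $C_i$ to nodes, and we set $U=Y\setminus\bigcup C_i$. The codes $V\subset\Vn\subset\FF^k$ are the kernels of the maps
$$\FF^k\to\Pic(Y)/2\Pic(Y),\qquad \FF^k\to\Num(Y)/2\Num(Y)$$
that send the $i$-th basis vector to $C_i$.

By Poincar\'e duality $\Lambda:=H^2(Y,\Z_2)/{\rm torsion}$ is a unimodular $\Z_2$-lattice. By the Kummer sequence $\Pic(Y)/2\Pic(Y)$ injects into $H^2(Y,\FF)$. The same sequence shows that the cokernel of ${\rm NS}(Y)\otimes\Z_2\to H^2(Y,\Z_2)$ is torsion free, so $\Num(Y)/2\Num(Y)$ injects into $\Lambda/2\Lambda$.

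\begin{lem}\label{codes}
\begin{itemize}
\item[(i)] All weights of $\Vn$ are divisible by $4$, and $2(k-\dim\Vn)\le b_2(Y)$.
\item[(ii)] $h^1(U)=h^1(Y)+\dim V$, and $2k\le c_2(Y)-2+2h^1(U)$.
\end{itemize}
\end{lem}

\begin{proof}
(i) If a sum of $w$ of the $C_i$ is $\sim2L$, then $K_Y\cdot L=0$. So $L^2=-w/2$ is even by Riemann--Roch. The $C_i$ span a totally isotropic subspace of $\Lambda/2\Lambda$ of dimension $k-\dim\Vn$, whence the inequality.

(ii) The equality follows from the exact sequence
$$0\to H^1(Y,\FF)\to H^1(U,\FF)\to\FF^k\to H^2(Y,\FF).$$
The image of the last map is totally isotropic, so $2(k-\dim V)\le h^2(Y)=c_2(Y)-2+2h^1(Y)$.
\end{proof}

We call a finite morphism $\Si'\to\Si$ an \emph{admissible cover} if $\Si'$ is normal and connected, the morphism is \'etale over $U$, and the group of its Galois closure is a $2$-group.

An admissible double cover is given by a relation $2L\equiv\sum_{i\in I}C_i$, with $I$ possibly empty. It has one smooth point over each of the $w=|I|$ nodes in $I$, and two nodes over each other node. Let $Y'$ be its minimal resolution and $k'$ its number of nodes. The double cover formulas (cf. \cite[\S2]{DMP}) give
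\begin{equation}\label{double}
k'=2(k-w),\qquad c_2(Y')=2c_2(Y)-3w.
\end{equation}

By purity of the branch locus, the admissible covers are exactly the compositions of admissible double covers. So they are closed under composition, compositum and Galois closure. Any such $\Si'$ has only nodes as singularities, and the cover fails to be \'etale exactly at the smooth points lying over nodes. We keep the notation $Y'$, $k'$. By \eqref{double},
\begin{equation}\label{mult}
2c_2(Y')-3k'=\deg(\Si'/\Si)\,\bigl(2c_2(Y)-3k\bigr).
\end{equation}

\begin{prop}\label{top}
There is an admissible Galois cover $\Si'\to\Si$ such that every admissible cover of $\Si'$ is \'etale. It satisfies $2k'\le b_2(Y')$.
\end{prop}

\begin{proof}
Call a node of $\Si$ \emph{visible} if some admissible cover has a smooth point over it. Choose such a cover for each visible node, and let $\Si'$ be the Galois closure of their compositum. Then $\Si'$ is smooth over every visible node. An admissible cover of $\Si'$ is admissible over $\Si$, so it has no smooth point over a node of $\Si'$. Hence it is \'etale.

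By Lemma \ref{codes} (i), it remains to show that $\Vn=0$ for $\Si'$. We drop the primes. Let $I$ be the support of a nonzero word of $\Vn$. In $H^2(Y,\Z_2)$ we have $\sum_{i\in I}C_i=2x+\tau$ with $\tau$ torsion. Choose $a\geq1$ with $2^{a-1}\tau=0$. Then $2^{a-1}\sum_{i\in I}C_i$ vanishes in $H^2(Y,\Z/2^a)$. The exact sequence
$$H^1(Y,\Z/2^a)\to H^1(U,\Z/2^a)\to(\Z/2^a)^k\to H^2(Y,\Z/2^a)$$
gives a class on $U$ that does not extend to $Y$. It defines a cyclic admissible cover that is not \'etale, a contradiction.
\end{proof}

The next proof pulls back by multiplication maps on the Albanese variety, a device used by Pardini \cite{Pa} for the Severi inequality.

\begin{prop}\label{alb}
If the image of the Albanese map $a\colon Y\to A$ is a surface, then $2k\le c_2(Y)$.
\end{prop}

\begin{proof}
Let $q=\dim A$ and let $n$ be a power of $2$. Let $\pi\colon Y_n\to Y$ be the pull-back of $[n]\colon A\to A$, and let $a_n\colon Y_n\to A$ be the other projection. Since $H^1(A,\FF)$ injects into $H^1(Y,\FF)$, the surface $Y_n$ is connected. It is \'etale of degree $n^{2q}$ over $Y$. The preimage of $\bigcup C_i$ consists of $n^{2q}k$ disjoint nodal curves, all contracted by $a_n$. Denote its complement by $U_n$.

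Fix a very ample divisor $H$ on $A$, and let $D$ be the pull-back by $a_n$ of a general member of $|H|$. Then $D\subset U_n$ and $n^2D\sim\pi^*a^*H$. Therefore
$$D^2=n^{2q-4}(a^*H)^2,\qquad K_{Y_n}\cdot D=n^{2q-2}K_Y\cdot a^*H.$$

In any characteristic, if a morphism from an irreducible variety to a projective space has image of dimension $\ge2$, then the preimage of a general hyperplane is irreducible \cite[Th\'eor\`eme 6.3]{Jo}. We apply this to $U_n$ and to its finitely many connected \'etale double covers. It follows that $D=mD_0$ with $D_0$ integral and $m\geq 1$, and that none of these covers splits over the normalization of $D_0$. Hence
$$h^1(U_n)\le2p_a(D_0)\le 2+D^2+|K_{Y_n}\cdot D|=O(n^{2q-2}).$$
Lemma \ref{codes} (ii) for $Y_n$ now reads $2n^{2q}k\le n^{2q}c_2(Y)+O(n^{2q-2})$, and we let $n\to\infty$.
\end{proof}

We end the section with the case of a fibration $f\colon Y\to B$ that contracts all the $C_i$. For $b\in B$, let $\nu_b$ be the corank over $\FF$ of the intersection matrix of the components of the fibre $F_b$. We say that $F_b$ is \emph{even} if all its components other than the $C_i$ have even multiplicity.

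\begin{lem}\label{fibres}
\begin{itemize}
\item[(i)] $h^1(F_b)+\nu_b\le1+h^1(F)$ for every $b\in B$.
\item[(ii)] If no fibre is even, then $c_2(Y)\ge e(B)e(F)+2k$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Let $R$ be the henselization of $\OO_{B,b}$ and $K$ its fraction field. Let $N$ be the number of components of $F_b$. Localization on the regular scheme $Y_R$, together with proper base change, gives an exact sequence
\begin{equation}\label{local}
0\to H^1(F_b,\FF)\to H^1(Y_K,\FF)\to\FF^N\to H^2(F_b,\FF)=\FF^N,
\end{equation}
in which the last map is the intersection matrix. So $h^1(Y_K)=h^1(F_b)+\nu_b$. By the Hochschild--Serre sequence, $h^1(Y_K)\le h^1(K)+h^1(F)=1+h^1(F)$.

(ii) Suppose that $F_b$ contains $k_b$ of the $C_i$. These curves and the vector of multiplicities of $F_b$ span a totally isotropic subspace of $\FF^N$. Its dimension is $k_b+1$, because $F_b$ is not even. Hence $2(k_b+1)\le N+\nu_b$, and (i) gives
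$$e(F_b)-e(F)=N-1-h^1(F_b)+h^1(F)\ge N+\nu_b-2\ge2k_b.$$
The Grothendieck--Ogg--Shafarevich formula \cite[V.2.12]{Ml}, applied to the direct images under $f$, gives
$$c_2(Y)=e(B)e(F)+\sum_b\bigl(e(F_b)-e(F)+\delta_b\bigr),$$
where $\delta_b\ge0$ is the Swan conductor of $H^1(F)$ at $b$. The claim follows.
\end{proof}

\section{Surfaces with many nodes}

We keep the notation of Section \ref{tools}. No assumption is made on the Kodaira dimension or on the minimality of $Y$.

\begin{thm}\label{bound}
Let $C_1,\dots,C_k$ be disjoint nodal curves on a smooth projective surface $Y$, and assume that $3k\ge2c_2(Y)$. Then at least one of the following holds:
\begin{itemize}
\item[(i)] there is a fibration by rational curves $f\colon Y\to B$ that contracts all the $C_i$;
\item[(ii)] $3k=2c_2(Y)$ and $\Si=Z/G$, where $Z$ is a smooth surface with $c_2(Z)=0$ and $G$ is a $2$-group acting freely outside a finite set.
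\end{itemize}
\end{thm}

\begin{proof}
Let $\Si'\to\Si$ be the cover of Proposition \ref{top}, with group $G$. By \eqref{mult} we have $2c_2(Y')\le3k'$. If $k'=0$ and equality holds, we are in case (ii). Otherwise
\begin{equation}\label{less}
c_2(Y')<2k'.
\end{equation}
Since $2k'\le b_2(Y')$, this implies $b_1(Y')>0$. By Proposition \ref{alb} the Albanese image of $Y'$ is a curve. Stein factorization gives a fibration $f'\colon Y'\to B'$ with $g(B')\ge1$, and $f'$ contracts the nodal curves. Let $F'$ be its geometric generic fibre.

We claim that $h^1(F')=0$. First we get rid of the even fibres. A base change by a connected \'etale double cover of $B'$ makes their number even. Next we base change by a double cover branched exactly under the even fibres, and normalize. This double cover of the nodal surface is \'etale in codimension $1$, hence admissible. It halves the multiplicities of the components of the even fibres of the nodal surface, and leaves the other multiplicities unchanged.

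After finitely many such steps we obtain an admissible cover $\Si''\to\Si'$ and a fibration $Y''\to B''$ without even fibres. Its geometric generic fibre is still $F'$, and $g(B'')\ge1$. If $h^1(F')\ne0$, then $h^1(F')\ge2$ and so $e(B'')e(F')\ge0$. Lemma \ref{fibres} (ii) then gives $c_2(Y'')\ge2k''$. But $\Si''\to\Si'$ is \'etale, so $c_2$ and the number of nodes are both multiplied by its degree. This contradicts \eqref{less} and proves the claim.

The Albanese map is canonical, so $G$ acts on $B'$ and $f'$ descends to a fibration $\Si\to B'/G$. Its geometric generic fibre is dominated by $F'$, hence is rational. This is case (i).
\end{proof}

\begin{ex}\label{sharp}
Let $E$ be an elliptic curve and let $C$ be a double cover of $\pp^1$ of genus $g\geq1$, with involution $\iota$. The surface $\Si=(E\times C)/(-1,\iota)$ has $k=8(g+1)$ nodes, and $c_2(Y)=12(g+1)$. A rational curve on $\Si$ that misses the nodes would lift to $E\times C$, so (i) fails. Thus the bound $k\le\frac23c_2$ is attained for every positive $c_2$ divisible by $24$, and for $c_2=36,60,\dots$ as well.

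Now let $E_1,E_2$ be elliptic curves with points $a_1,a_2$ of order $2$. Divide $E_1\times E_2$ by the group generated by $(x,y)\mapsto(x+a_1,-y)$ and $(x,y)\mapsto(-x,y+a_2)$. One gets an Enriques surface with $k=8=b_2-2$ (cf. \cite{MP}), and (i) fails for the same reason.
\end{ex}

We turn to the extreme values of $k$, and begin with the model surfaces.

\begin{ex}
In a $\pp^1$-bundle over a curve $B$ choose $n\ge0$ fibres. On each of them blow up a point, and then the point where the two components of the new fibre meet. Each chosen fibre becomes $2\Ga+C+C'$, where $\Ga$ is a $(-1)$-curve and $C,C'$ are disjoint nodal curves. So $k=2n=b_2-2$. We call such a surface \emph{standard}. For $B=\pp^1$ it is the standard example of \cite{DMP}.
\end{ex}

More generally, we say that $Y$, with the curves $C_1,\dots,C_k$, is \emph{quasi-standard} if $k=2n$ and there is a fibration by rational curves with exactly $n$ reducible fibres such that, after renumbering the $C_i$, these fibres are
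$$m_j\,(2\Ga_j+c_{2j-1}C_{2j-1}+c_{2j}C_{2j}),\qquad j=1,\dots,n,$$
with $\Ga_j$ irreducible and all $m_j$, $c_i$ odd. As in \cite{DMP}, $DE(n)\subset\FF^{2n}$ is the code whose words are the unions of an even number of the pairs $\{2j-1,2j\}$.

\begin{lem}\label{standard}
Let $f\colon Y\to B$ be a fibration by rational curves that contracts all the $C_i$, and assume that $\rho(Y)\le k+2$. Then:
\begin{itemize}
\item[(i)] if the general fibre is smooth, then $Y$ is standard (also in characteristic $2$);
\item[(ii)] in any case $Y$ is quasi-standard, and $V=\Vn=DE(n)$.
\end{itemize}
\end{lem}

\begin{proof}
We have $\rho(Y)\ge2+\sum_b(N_b-1)$, where $N_b$ is the number of components of $F_b$. No fibre consists only of curves $C_i$. Hence each fibre has exactly one component $\Ga$ that is not one of the $C_i$. Let $F_b$ be reducible, with components $\Ga,C_1,\dots,C_s$, and put $c_i=\Ga\cdot C_i>0$. Since $F_b\cdot C_i=F_b\cdot\Ga=0$, the fibre is proportional to $2\Ga+\sum c_iC_i$, and $\Ga^2=-\frac12\sum c_i^2$.

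(i) A reducible fibre of a ruling contains a $(-1)$-curve, which must be $\Ga$. So $s=2$ and $c_1=c_2=1$. Contracting $\Ga$ and then $C_1$ in each reducible fibre, we reach a $\pp^1$-bundle.

(ii) The intersection matrix of $F_b$ is degenerate, so $\nu_b\ge1$. By Lemma \ref{fibres} (i), $\nu_b=1$ and $h^1(F_b)=0$. If all the $c_i$ were even, the matrix would vanish modulo $2$ and we would have $\nu_b=s+1\geq 2$. So some $c_i$ is odd, and the matrix has rank $2$ modulo $2$. Thus $s=2$. Both $c_1$ and $c_2$ are odd, because $\Ga^2$ is an integer. Therefore $F_b=m(2\Ga+c_1C_1+c_2C_2)$ with $m\in\Z$. If $m$ were even, a local parameter of $B$ at $b$ would give a nonzero class in $H^1(Y_K,\FF)$ with zero image in $\FF^N$. By \eqref{local}, this contradicts $h^1(F_b)=0$. So $Y$ is quasi-standard.

A divisor of even degree on $B$ is divisible by $2$ in $\Pic(B)$. Hence $DE(n)\subset V$. Conversely, a word of $\Vn$ has even intersection with every $\Ga_j$, so it is a union of pairs. Its weight is divisible by $4$, so it lies in $DE(n)$.
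\end{proof}

\begin{thm}\label{MT}
Let $Y$ be a smooth projective surface over an algebraically closed field of characteristic $\ne2$, and let $C_1,\dots,C_k$, $k\geq1$, be disjoint nodal curves of $Y$. Then:
\begin{itemize}
\item[(i)] $k\le b_2(Y)-1$. If equality holds, then $k=1$, and $Y$ is either $\mathbf F_2$ or a minimal surface of general type with $b_1=0$ and $b_2=2$.
\item[(ii)] If $k=b_2(Y)-2$, then either $Y$ is quasi-standard, or $b_1(Y)=0$ and $k\in\{1,2,4,6,7,8\}$. In particular, if $k\ge9$, then $Y$ is quasi-standard, $k=2n$ is even, and the code $V$ is $DE(n)$.
\end{itemize}
\end{thm}

\begin{proof}
Set $r=\dim\Vn$. If $k\le7$, all nonzero words of $\Vn$ have weight $4$. Adding up the weights gives $4(2^r-1)\le2^{r-1}k$. Therefore
\begin{equation}\label{small}
r=0\ \text{ if }k\le3,\qquad r\le1\ \text{ if }k\le5,\qquad r\le2\ \text{ if }k=6.
\end{equation}

(i) The inequality follows from the index theorem and $\rho\le b_2$. Assume that $k=b_2-1$. Then $\rho(\Si)=1$, so no fibration contracts all the $C_i$. By Theorem \ref{bound},
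$$3k\le2c_2(Y)=2(3-2b_1+k),$$
that is, $k\le6-4b_1$. As $b_1$ is even, we get $b_1=0$ and $k\le6$. Lemma \ref{codes} (i) gives $r\ge(k-1)/2$, and by \eqref{small} this leaves only $k=1$.

If $\kappa(Y)=-\infty$, then $Y$ is rational with $\rho=2$, so $Y=\mathbf F_2$. If $\kappa(Y)\ge0$, then $K_\Si$ is nef because $\rho(\Si)=1$, so $Y$ is minimal. Moreover $K_Y^2=12\chi(\OO_Y)-4\ne0$, so $Y$ is of general type.

(ii) If $3k>2c_2(Y)$, then $Y$ is quasi-standard by Theorem \ref{bound} and Lemma \ref{standard}. Otherwise $3k\le2(4-2b_1+k)$, that is, $k\le8-4b_1$. As $k\geq1$, we get $b_1=0$ and $k\le8$. Finally $r\ge(k-2)/2$, so \eqref{small} excludes $k=3$ and $k=5$.
\end{proof}

The Enriques surface of Example \ref{sharp} shows that the condition $k\ge9$ is optimal. In characteristic $0$ every quasi-standard surface is standard, by Lemma \ref{standard} (i). We now show that this fails in every odd characteristic.

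\begin{ex}\label{raynaud}
Let the characteristic be $p>2$. Fix an odd integer $m\ge5$ prime to $p$, and an integer $d>1$ with $d\equiv1\pmod{2pm}$. We construct a minimal surface of general type $Y$ with
$$b_1(Y)=0,\qquad k=b_2(Y)-2=4d+4.$$
It is obtained as the quotient by an involution of a surface $X$ of the type introduced by Raynaud \cite{Ra}; see also \cite{GZZ}.

Let $v^2=u(u-1)(u-\lambda)$ be a supersingular elliptic curve. The form $du/v$ is killed by the Cartier operator, so it is exact. The substitution $u=s^d$ gives a hyperelliptic curve $C$ of genus $d$, with involution $\iota$. It is a degree $d$ cover of the elliptic curve, totally ramified at two points $P_0,P_\infty$ and unramified elsewhere. The pull-back of $du/v$ is $dz$ for some function $z$ on $C$, and
$${\rm div}(dz)=(d-1)(P_0+P_\infty).$$
Replacing $z$ by $(z-\iota^*z)/2$, we may assume that $\iota^*z=-z$.

Consider the curve $y^m=x^p+zT^{pm}$ in $\pp(m,p,1)$ over the function field of $C$. Let $c\in C$, with local parameter $t$. The order of $dz$ at $c$ is $pmj$ for an even $j\ge0$. Expanding $z$ in powers of $t$, we get
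$$z=\beta^p+t^{pmj}z_c,$$
where $\beta$ is a Laurent polynomial in $t$ and $z_c$ is a local parameter at $c$. In the coordinates $x_c=(x+\beta T^m)/t^{mj}$ and $y_c=y/t^{pj}$ the equation becomes
$$y_c^m=x_c^p+z_cT^{pm}.$$
We use this model at the zeros and poles of $dz$ and at the poles of $z$, and the original equation elsewhere. This gives a proper surface $X\to C$. It is smooth where $T\ne0$, because $dz_c\ne0$. It is smooth along $T=0$, because there $x_cy_c\ne0$ and $m$ is prime to $p$. Every fibre is isomorphic to the curve $y^m=x^p$, which is homeomorphic to $\pp^1$ and has arithmetic genus $(m-1)(p-1)/2\ge4$.

Hence $H^1(X,\Q_2)=H^1(C,\Q_2)$, $b_2(X)=2$ and $c_2(X)=4-4d<0$. The fibres are the only rational curves on $X$. So $X$ is minimal, and it is neither ruled nor quasi-elliptic. As $c_2(X)<0$, the classification of surfaces shows that $X$ is of general type.

The map $(x,y,T)\mapsto(-x,-y,T)$ lifts $\iota$ to an involution $\sigma$ of the generic fibre. Choose the local data compatibly with $\iota$. At a fixed point $c$ this means $\iota^*t=-t$. Then $\beta$ and $z_c$ are anti-invariant, and $\sigma$ changes the signs of $x_c$ and $y_c$. So $\sigma$ is regular on $X$. It has exactly two fixed points over each of the $2d+2$ fixed points of $\iota$.

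Thus $\Si=X/\sigma$ has $4d+4$ nodes, $b_1(\Si)=0$ and $b_2(\Si)=2$. Since $K_X$ is the pull-back of $K_\Si$, the minimal resolution $Y$ of $\Si$ is a minimal surface of general type. It is quasi-standard by Theorem \ref{MT}.
\end{ex}

\section{Two applications}

Our first application concerns the value $k=7$ in Theorem \ref{MT} (ii), and the second concerns ruled surfaces. Both use the following standard remark, which holds in every characteristic.

\begin{lem}\label{contract}
Let $\bar E\subset\Si$ be an irreducible curve with $\bar E^2<0$ and $K_\Si\cdot\bar E<0$. Then its strict transform $E$ is a $(-1)$-curve, and $E\cdot\sum C_i\le1$.
\end{lem}

\begin{proof}
We have $K_Y\cdot E=K_\Si\cdot\bar E<0$ and $E^2+\frac12\sum(E\cdot C_i)^2=\bar E^2<0$.
\end{proof}

In this situation we can contract $E$, and then the image of the curve $C_i$ meeting $E$, if there is one. The result is a smooth surface with $k$ or $k-1$ disjoint nodal curves, and $b_2-k$ drops by one.

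The idea of comparing discriminants on a cover, used in the next proof, is due to Chen and Shin \cite{CS}. Proposition \ref{alb} takes the place of the results on irregular complex surfaces that they use.

\begin{thm}\label{seven}
Assume that $k=7=b_2(Y)-2$. Then $V=0$, $h^1(Y)\ge3$ and $\chi(\OO_Y)\ne1$. In particular, in characteristic $\ne2$ a minimal surface of general type with $K^2=\chi=1$ contains at most six disjoint nodal curves.
\end{thm}

\begin{proof}
By Theorem \ref{MT} we have $b_1(Y)=0$, so $c_2(Y)=11$. Let $H(\Si)$ be the orthogonal complement of the $C_i$ in $H^2(Y,\Q_2)$. Since $\Lambda$ is unimodular, the $2$-adic valuation of the discriminant of $H(\Si)$ has the parity of the number of nodes. So $H(\Si)$ is a plane whose discriminant has odd valuation. Such a plane contains no nonzero isotropic vector. Therefore $\Si$ has no fibration.

Suppose that $V\ne0$. A nonzero word has weight $4$. By \eqref{double} it gives a double cover $\Si'$ with $k'=6$ and $c_2(Y')=10<2k'$. If $b_1(Y')>0$, the Albanese image of $Y'$ is a curve by Proposition \ref{alb}. The corresponding fibration descends to $\Si$, which is impossible. So $b_1(Y')=0$ and $b_2(Y')=8$. Then $H(\Si')$ is a plane, and it must be the pull-back of $H(\Si)$, with the form multiplied by $2$. Its discriminant has odd valuation, although $k'$ is even. This contradiction shows that $V=0$. Lemma \ref{codes} (ii) now gives $14\le9+2h^1(Y)$, so $h^1(Y)\ge3$.

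In particular $Y$ is not rational, so $\kappa(Y)\ge0$. If $Y$ contained a $(-1)$-curve, its image $\bar E$ would satisfy $K_\Si\cdot\bar E<0$. It would also satisfy $\bar E^2<0$, because a multiple of $K_\Si$ is effective. Lemma \ref{contract} would then produce a surface with $b_2-1\ge6$ disjoint nodal curves, against Theorem \ref{MT} (i). So $Y$ is minimal.

If $\chi(\OO_Y)=1$, then $K_Y^2=1$ and $Y$ is of general type. As $h^1(Y)\ge3$, it has a connected \'etale cover of degree $8$. This cover has $K^2=\chi=8$, hence $p_g\ge7$. This violates Noether's inequality $K^2\ge2p_g-4$, which holds for minimal surfaces of general type in every characteristic \cite[Theorem 2.1]{Li1}.

Finally, the same argument shows that a minimal surface of general type with $K^2=\chi=1$ has no connected \'etale cover of degree $\geq 8$. So it has $b_1=0$ and $b_2=9$, and the last assertion follows.
\end{proof}

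For ruled surfaces one can treat every $k$ and every characteristic. The argument is a routine run of the minimal model program (compare \cite{Mo} and \cite{CCM}), and Theorem \ref{MT} enters only in its last step. Consider two operations on a surface with a set of disjoint nodal curves:
\begin{itemize}
\item[(a)] blow up a point outside the $C_i$;
\item[(b)] blow up such a point and then a point of the exceptional curve, and add the new nodal curve to the set.
\end{itemize}
Each operation increases $b_2-k$ by one.

\begin{prop}\label{ruled}
Let $Y$ be a surface with $\kappa(Y)=-\infty$, in any characteristic, with a set of $k$ disjoint nodal curves. Then $Y$ is obtained by operations {\rm (a)} and {\rm (b)} from one of the following:
\begin{itemize}
\item[(i)] a standard surface;
\item[(ii)] $\pp^2$, or $\mathbf F_2$ with its nodal curve;
\item[(iii)] in characteristic $2$ only, a weak del Pezzo surface of degree $2$ with seven disjoint nodal curves, or of degree $1$ with eight.
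\end{itemize}
In particular, if $k=b_2(Y)-2\ge3$, then $Y$ is standard or comes from {\rm (iii)} by one operation.
\end{prop}

\begin{proof}
As $K_\Si$ is not nef, the cone and contraction theorems \cite{Ta} give the contraction of a $K_\Si$-negative extremal ray. If it is birational, it undoes (a) or (b) by Lemma \ref{contract}, and we use induction on $b_2-k$. If it is a fibration, then $\rho(\Si)=2$ and the general fibre is $\pp^1$, so Lemma \ref{standard} (i) applies.

Otherwise $-K_\Si$ is ample and $\rho(\Si)=1$. Then $Y$ is a weak del Pezzo surface of degree $9-k$. The classes $K_Y,C_1,\dots,C_k$ span a sublattice of finite index of the unimodular lattice $\Pic(Y)$. So $2^k(9-k)$ is a square, and $k\in\{0,1,7,8\}$. By Theorem \ref{MT} (i), the last two values require characteristic $2$.
\end{proof}

\begin{remark}
Both surfaces in (iii) exist, and they are classified in \cite{KN}. The first is the blow-up of $\pp^2$ at its seven $\FF$-rational points. It has $k=7=b_2-1$ and $c_2=10$, so Theorems \ref{bound} and \ref{MT} are false in characteristic $2$.
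\end{remark}

\begin{remark}\label{open}
Two cases in Theorem \ref{MT} are excluded over $\C$ by \cite{Ke} and \cite{CS}, but we have not been able to exclude or to realize them in odd characteristic. One is the surface of general type with $k=1$ and $b_2=2$. The other is $k=7=b_2-2$ under the restrictions of Theorem \ref{seven}. Our method also says nothing about Keum's question whether a minimal complex surface of general type with $p_g=0$ and $K^2=7$ can contain a nodal curve.
\end{remark}

\end{document}
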